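\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title[Subgroup schemes of maximal rank]{Subgroup schemes of maximal rank in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the subgroup schemes, reduced or not, that contain a maximal torus of a reductive group in positive characteristic. This extends both the theorem of Borel and de Siebenthal and the classification of parabolic subgroup schemes, and we apply it to find all Frobenius split projective homogeneous spaces of simple groups, in every characteristic.
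\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

The homogeneous spaces $G/H$ of a reductive group with nonzero Euler characteristic are those for which $H$ contains a maximal torus. In characteristic $0$, the description of these subgroups goes back to Borel and de Siebenthal \cite{BdS}. In characteristic $p$ the stabilizer $H$ need not be reduced, although $G/H$ is always smooth. To our knowledge, the non-reduced subgroups of maximal rank have so far been classified only when they are parabolic, or when $G$ has rank one. In this paper we solve the problem for all $G$ and all $p$.

\subsection{Statement}
\label{ss:statement}

Let $\bk$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a connected reductive group over $\bk$, with maximal torus $T$, root system $\Phi$ and Weyl group $W$. By a \emph{subgroup} we always mean a closed subgroup scheme. For a root $\alpha$ and $n \geq 0$, let $U_\alpha[n]$ be the $n$-th Frobenius kernel of the root group $U_\alpha$, and set $U_\alpha[\infty]=U_\alpha$. A subgroup $H \supset T$ has a \emph{height function} $\phi_H : \Phi \to \Z_{\geq 0} \cup \{\infty\}$ and a Weyl group $W_H \subset W$, defined by
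\[
H \cap U_\alpha = U_\alpha[\phi_H(\alpha)], \qquad W_H = (H \cap N_G(T))(\bk)/T(\bk).
\]

For non-proportional roots $\alpha,\beta$, let $r(\alpha,\beta)$ be the largest integer $r$ such that $\beta - r\alpha \in \Phi$. We call a function $\phi : \Phi \to \Z_{\geq 0} \cup \{\infty\}$ \emph{admissible} if, for all such pairs,
\begin{align}
\label{eqn:C0}
\phi(\alpha+\beta) &\geq \min(\phi(\alpha),\phi(\beta)) && \text{if $\alpha+\beta \in \Phi$ and $p \nmid r(\alpha,\beta)+1$,} \\
\label{eqn:C1}
\phi(p\alpha+\beta) &\geq \min(\phi(\alpha)-1,\phi(\beta)) && \text{if $p\alpha+\beta \in \Phi$.}
\end{align}
We write $W_\phi$ for the stabilizer of $\phi$ in $W$, and $W_\phi^\circ$ for the group generated by the reflections $s_\alpha$ with $\phi(\alpha)=\phi(-\alpha)=\infty$.

Suppose that $G$ is simple of adjoint type. We say that $G$ is \emph{special} if its Dynkin diagram has an edge of multiplicity $p$, \emph{exotic} if it has type $\mathsf{G}_2$ and $p=2$, and \emph{ordinary} otherwise. Let $\pi : G \to G^{[1]}$ be the special isogeny onto the adjoint group of dual type if $G$ is special, and the Frobenius morphism otherwise. Iterating, we obtain isogenies $\pi_m : G \to G^{[m]}$, with $\pi_0=\mathrm{id}$. A subgroup containing $\ker \pi$ is the preimage of a subgroup of $G^{[1]}$. We call a subgroup \emph{primitive} if it is maximal among those which do not contain $\ker \pi$.

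\begin{thm}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item
\label{it:connected}
The map $H \mapsto \phi_H$ is a bijection from the connected subgroups of $G$ containing $T$ to the admissible functions.
\item
\label{it:all}
The map $H \mapsto (\phi_H,W_H)$ is a bijection from all subgroups containing $T$ to the pairs $(\phi,W')$, where $\phi$ is admissible and $W'$ is a group with $W_\phi^\circ \subset W' \subset W_\phi$. Two such subgroups are conjugate under $G(\bk)$ iff their pairs are conjugate under $W$.
\item
\label{it:standard}
Let $G$ be simple of adjoint type, and not exotic. Every subgroup containing $T$ is a finite intersection of subgroups $\pi_m^{-1}(L_m)$ with $L_m \subset G^{[m]}$ smooth. Every primitive subgroup containing $T$ is smooth.
\item
\label{it:exotic}
Let $G$ be exotic, and let $E_1, \dots, E_5$ be the non-reduced subgroups listed in \S\ref{ss:five}. Every connected subgroup containing $T$ is a finite intersection of subgroups $\pi_m^{-1}(L)$, where $L$ is smooth or conjugate to one of $E_1,E_2,E_3,E_4$. Up to conjugacy, the non-reduced primitive subgroups containing $T$ are $E_1,E_2,E_3$ and $E_5$.
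\end{enumerate}
\end{thm}

As an application we obtain the following criterion.

\begin{thm}
\label{thm:split}
Let $G$ be simple of adjoint type, and let $P$ be a subgroup containing a Borel subgroup. Then $G/P$ is Frobenius split iff $P=\pi_m^{-1}(P')$ for some $m \geq 0$, where either $P'$ is smooth, or $G$ is exotic and $P'$ is conjugate to $E_1$ or $E_2$.
\end{thm}

Several special cases of these statements are known. Smooth connected subgroups containing $T$ are described by the quasi-closed sets of roots of Borel--Tits \cite{BT}; they correspond to the admissible functions with values in $\{0,\infty\}$. In rank one, Knop \cite{Knop} classified all subgroups. Parabolic subgroups were classified for $p \geq 5$ by Wenzel \cite{Wenzel} and Haboush--Lauritzen \cite{HL}, and the function $\phi_H$ comes from their work. The parabolic case for $p=2,3$ is due to Maccan \cite{Maccan1,Maccan2}; see \cite{BMS} for general base fields. In particular, Maccan discovered $E_1$ and $E_2$, and showed that $G/E_1 \cong \mathbb{P}^5$, whereas $G/E_2$ is not a flag variety. Our proofs do not use these results. The groups $E_3$, $E_4$, $E_5$ are not parabolic, and appear to be new. Finally, Theorem~\ref{thm:split} was proved by Lauritzen \cite{Lauritzen} under restrictions on $p$.

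\subsection{Outline of the proof}

A subgroup containing $T$ meets the big cell of $G$ in a product, with one factor for each root. This shows that $\phi_H$ determines $H^\circ$. To decide which functions occur, we do not multiply root elements. We use instead that each Frobenius image of $H$ normalizes its own Lie algebra. This gives the inequalities \eqref{eqn:C0}--\eqref{eqn:C1}. Conversely, when they hold, an intersection of Frobenius preimages of stabilizers in the adjoint representation has the required height function.

For part \eqref{it:standard} we compare $H$ with the smallest smooth subgroup containing it, and show that the two have the same intersection with $\ker \pi$. This fails for the exotic group. There we label the twelve roots by the ordered pairs in a set with four elements, which turns \eqref{eqn:C0} into a transitivity condition.

\subsection{Contents}

Section~\ref{sec:cell} treats the big cell. Parts \eqref{it:connected} and \eqref{it:all} of Theorem~\ref{thm:main} are proved in Section~\ref{sec:admissible}, part \eqref{it:standard} in Section~\ref{sec:hull}, and part \eqref{it:exotic} in Section~\ref{sec:G2}. Section~\ref{sec:complements} contains the proof of Theorem~\ref{thm:split}, and an extension of the classification to connected subgroups which are only normalized by $T$.

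\section{The big cell}
\label{sec:cell}

\subsection{Notation}

We fix isomorphisms $u_\alpha : \mathbb{G}_{\mathrm{a}} \to U_\alpha$ coming from a Chevalley system, with root vectors $X_\alpha \in \fg_\alpha \subset \fg=\Lie(G)$, and set $\ft = \Lie(T)$. Let $F : G \to G$ be the corresponding Frobenius endomorphism, so that $F(T)=T$ and $F(u_\alpha(x))=u_\alpha(x^p)$.

The ideal of a $T$-stable subgroup of $U_\alpha$ is homogeneous, so it is $0$ or $(x^n)$. The latter is a Hopf ideal iff $n$ is a power of $p$. The $T$-stable subgroups of $U_\alpha$ are therefore the $U_\alpha[n]$, and $\phi_H$ is well defined. Clearly $\phi_{H \cap K}=\min(\phi_H,\phi_K)$. For $H \supset T$ and $\Psi \subset \Phi$ we set
\[
\Psi_H = \{\alpha \in \Phi \mid \phi_H(\alpha) \geq 1\}, \qquad \fg_\Psi = \ft \oplus \bigoplus_{\alpha \in \Psi} \fg_\alpha.
\]

Choose a positive system $\Phi^+$, and let $U^\pm$ be the unipotent subgroups with roots $\Phi^\pm=\pm\Phi^+$. The big cell is the open subscheme $C = U^- T U^+ \cong U^- \times T \times U^+$ of $G$. For a regular cocharacter $\lambda$ of $T$, let $U(\lambda)$ be the group generated by the $U_\alpha$ with $\langle \alpha,\lambda \rangle>0$.

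\subsection{Product decomposition}

The next lemma is a case of \cite[Proposition~2.1.8(3)]{CGP}. That result is used in \cite[\S 6.5]{ALRR} to determine the overgroups of the reduced part in a non-reduced group of rank one, and we shall apply it in the same way, once for each root. We include a short proof.

\begin{lem}
\label{lem:factor}
Let $H \supset T$ be a subgroup, $\lambda$ a regular cocharacter, and $R$ a $\bk$-algebra. If $u \in U(-\lambda)(R)$ and $b \in (TU(\lambda))(R)$ satisfy $ub \in H(R)$, then $u,b \in H(R)$.
\end{lem}

\begin{proof}
By Chevalley's theorem \cite[Theorem~4.27]{Milne}, $H$ is the scheme-theoretic stabilizer of a line $\bk v$ in some representation. Since $T \subset H$, the vector $v$ has a weight $m$ for $\lambda$. We have $bv = c\, u^{-1}v$ for some $c \in R^\times$. The left-hand side involves only weights $\geq m$, and the right-hand side is $cv$ plus terms of weights $<m$. Hence both sides equal $cv$.
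\end{proof}

Choose cocharacters $\rho$ and $\mu$ such that $\rho$ is positive on $\Phi^+$ and the slopes $\langle \alpha,\mu \rangle / \langle \alpha,\rho \rangle$, for $\alpha \in \Phi^+$, are pairwise distinct. This is possible because no two positive roots are proportional. We order $\Phi^+$ by increasing slope, and order $\Phi^-$ by the same procedure with $-\rho$ in place of $\rho$.

\begin{prop}
\label{prop:cell}
For every subgroup $H \supset T$, multiplication induces an isomorphism
\[
\prod_{\alpha \in \Phi^-} U_\alpha[\phi_H(\alpha)] \times T \times \prod_{\alpha \in \Phi^+} U_\alpha[\phi_H(\alpha)] \xrightarrow{\sim} H \cap C.
\]
\end{prop}

\begin{proof}
The statement is standard for $H=G$, so we need only show that the factors of a point of $H \cap C$ lie in $H$. By Lemma~\ref{lem:factor} with $\lambda=\rho$, this holds for its components in $U^-$, $T$ and $U^+$. Let $u=u_1 \cdots u_N \in (H \cap U^+)(R)$ be a product of root elements in the chosen order. Let $c$ be a rational number strictly between the $i$-th and $(i+1)$-st slopes, and let $\lambda$ be a cocharacter which is a positive multiple of $\mu - c\rho$. Then $u_1 \cdots u_i \in U(-\lambda)(R)$ and $u_{i+1} \cdots u_N \in U(\lambda)(R)$. By the lemma, $u_1 \cdots u_i \in H(R)$. As this holds for all $i$, each $u_i$ lies in $H(R)$. The same argument applies to $U^-$.
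\end{proof}

\begin{cor}
\label{cor:cell}
Let $H$ and $K$ be subgroups containing $T$.
\begin{enumerate}
\item We have $\Lie(H)=\fg_{\Psi_H}$, and $H$ is smooth iff $\phi_H$ takes values in $\{0,\infty\}$.
\item We have $H^\circ \subset K$ iff $\phi_H \leq \phi_K$.
\item We have $H=H^\circ N_H$, where $N_H$ is the preimage of $W_H$ in $N_G(T)$. Hence $H \subset K$ iff $\phi_H \leq \phi_K$ and $W_H \subset W_K$.
\end{enumerate}
\end{cor}

\begin{proof}
The first part holds because $H \cap C$ is an open neighborhood of the unit in $H$. If $\phi_H \leq \phi_K$, then $H^\circ \cap K$ contains this neighborhood, so it is an open subgroup of $H^\circ$, and equals $H^\circ$. The converse is clear. The last part follows from the conjugacy of maximal tori in $H^\circ_\red$.
\end{proof}

\subsection{Isogenies}

Let $f : G \to G'$ be a bijective isogeny of reductive groups, and set $T'=f(T)$. There are a bijection $\alpha \mapsto \alpha'$ of root systems and integers $d_f(\alpha) \geq 0$ such that
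\[
f(u_\alpha(x)) = u_{\alpha'} \bigl( c_\alpha x^{p^{d_f(\alpha)}} \bigr) \qquad \text{for some $c_\alpha \in \bk^\times$.}
\]

\begin{lem}
\label{lem:isogeny}
For subgroups $H \supset T$ and $H' \supset T'$, we have
\[
\phi_{f^{-1}(H')}(\alpha)=\phi_{H'}(\alpha')+d_f(\alpha), \qquad
\phi_{f(H)}(\alpha')=\max(\phi_H(\alpha)-d_f(\alpha),0).
\]
\end{lem}

\begin{proof}
The first formula is immediate. For the second, note that $C$ is the preimage of a big cell $C'$ of $G'$. Thus $f(H) \cap C'$ is the schematic image of $H \cap C$. By Proposition~\ref{prop:cell}, this image is the product of $T'$ and the groups $f(U_\alpha[\phi_H(\alpha)])$.
\end{proof}

\section{Admissible functions}
\label{sec:admissible}

The scheme-theoretic center of $G$ lies in $T$, and passing to the quotient by it changes neither $W$ nor the root groups. In this section we may therefore assume that $G$ is of adjoint type. Each root is then part of a basis of $X^*(T)$, so its differential $d\alpha \in \ft^*$ is nonzero.

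\subsection{Stabilizers}

Recall the following formulas for the adjoint action \cite[Chapter~4]{Carter}. Here $h \in \ft$, $H_\alpha \in \ft$, $\beta \neq \pm\alpha$, and the sum is over the $n \geq 0$ with $\beta+n\alpha \in \Phi$:
\begin{equation}
\label{eqn:Ad}
\begin{aligned}
\Ad(u_\alpha(x))\, h &= h - d\alpha(h)\, x X_\alpha, \\
\Ad(u_\alpha(x))\, X_{-\alpha} &= X_{-\alpha} + xH_\alpha - x^2 X_\alpha, \\
\Ad(u_\alpha(x))\, X_\beta &= \sum_n \pm \binom{r(\alpha,\beta)+n}{n} x^n X_{\beta+n\alpha}.
\end{aligned}
\end{equation}
For $n=1$ the binomial coefficient is $r(\alpha,\beta)+1$. For $n=p$ it is always nonzero in $\bk$: since a root string has at most four elements, it is either $1$, or $3$ with $p=2$.

For $\Psi \subset \Phi$, let $K_\Psi \supset T$ be the scheme-theoretic stabilizer in $G$ of the subspace $\fg_\Psi$. Its Weyl group is the stabilizer of $\Psi$ in $W$. We call $\Psi$ \emph{Lie-closed} if $\fg_\Psi$ is a Lie subalgebra. We say that a root $\alpha$ \emph{preserves} $\Psi$ if
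\[
\beta \in \Psi \smallsetminus \{\pm\alpha\} \ \text{ and } \ p\alpha+\beta \in \Phi \quad \Longrightarrow \quad p\alpha+\beta \in \Psi.
\]

\begin{lem}
\label{lem:stabilizer}
If $\Psi$ is Lie-closed, then
\[
\phi_{K_\Psi}(\alpha) =
\begin{cases}
0 & \text{if $\alpha \notin \Psi$,} \\
1 & \text{if $\alpha \in \Psi$ and $\alpha$ does not preserve $\Psi$,} \\
\infty & \text{if $\alpha \in \Psi$ and $\alpha$ preserves $\Psi$.}
\end{cases}
\]
\end{lem}

\begin{proof}
The first case follows from the first line of \eqref{eqn:Ad}, as $d\alpha \neq 0$. Let $\alpha \in \Psi$. The ideal of $K_\Psi \cap U_\alpha$ is generated by the coefficients $\binom{r(\alpha,\beta)+n}{n}x^n$, for $\beta \in \Psi \smallsetminus \{\pm\alpha\}$ and $\beta+n\alpha \in \Phi \smallsetminus \Psi$. Here $1 \leq n \leq 3$, and the coefficients with $n=1$ vanish because $\Psi$ is Lie-closed. Being a Hopf ideal, this ideal is thus $0$ or $(x^p)$. The latter occurs iff there is a generator with $n=p$.
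\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\eqref{it:connected}}

Injectivity follows from Corollary~\ref{cor:cell}. For a function $\phi$ and $m \geq 0$, set $\Psi_m = \{\alpha \mid \phi(\alpha)>m\}$. Then \eqref{eqn:C0} says that each $\Psi_m$ is Lie-closed, and \eqref{eqn:C1} says that each element of $\Psi_{m+1}$ preserves $\Psi_m$.

Suppose that $\phi=\phi_H$. By Lemma~\ref{lem:isogeny}, the group $F^m(H)$ has Lie algebra $\fg_{\Psi_m}$. Hence $\Psi_m$ is Lie-closed and $F^m(H) \subset K_{\Psi_m}$. For $\alpha \in \Psi_{m+1}$ this gives $\phi_{K_{\Psi_m}}(\alpha) \geq 2$, so $\alpha$ preserves $\Psi_m$ by Lemma~\ref{lem:stabilizer}. Thus $\phi$ is admissible.

Conversely, let $\phi$ be admissible, and set
\[
K = \bigcap_{m \geq 0} (F^m)^{-1}(K_{\Psi_m}), \qquad \text{so that} \qquad \phi_K(\alpha) = \min_{m \geq 0} \bigl( m+\phi_{K_{\Psi_m}}(\alpha) \bigr).
\]
By Lemma~\ref{lem:stabilizer}, the $m$-th term in this minimum is $m$ if $m \geq \phi(\alpha)$. It is at least $m+1$ if $m+1=\phi(\alpha)$, and it is $\infty$ if $m+1<\phi(\alpha)$. Hence $\phi_K=\phi$, and $H_\phi := K^\circ$ is the required subgroup. \qed

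\subsection{Proof of Theorem~\ref{thm:main}\eqref{it:all}}

The Weyl group of the smooth connected group $(H_\phi)_\red$ is generated by the $s_\alpha$ for which the centralizer of $(\ker \alpha)^\circ_\red$ in this group is not solvable \cite[\S 7.1]{Springer}. This happens iff both $U_\alpha$ and $U_{-\alpha}$ lie in $H_\phi$. Thus $W_{H_\phi}=W_\phi^\circ$, and every $H$ with height function $\phi$ satisfies $W^\circ_\phi \subset W_H \subset W_\phi$.

The pair $(\phi_H,W_H)$ determines $H$ by Corollary~\ref{cor:cell}. Given a pair $(\phi,W')$, the preimage $N'$ of $W'$ in $N_G(T)$ normalizes $H_\phi$, by part \eqref{it:connected}. The group $H_\phi N'$ has identity component $H_\phi$ and Weyl group $W'$. Finally, if $gHg^{-1}=K$, we can multiply $g$ by an element of $K(\bk)$ so that it normalizes $T$. \qed

\begin{ex}
If $G$ is ordinary, then every root string has at most $p$ elements. Condition \eqref{eqn:C1} is then empty, and \eqref{eqn:C0} applies whenever $\alpha+\beta$ is a root. Connected subgroups containing $T$ thus correspond to decreasing sequences $\Psi_0 \supset \Psi_1 \supset \cdots$ of closed sets of roots.
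\end{ex}

\section{Smooth hulls}
\label{sec:hull}

\subsection{Definition}

In this section $G$ is simple of adjoint type. We call $\Sigma \subset \Phi$ \emph{quasi-closed} if it is Lie-closed and is preserved by each of its elements. By Theorem~\ref{thm:main}\eqref{it:connected}, these are exactly the sets $\Psi_L$ with $L \supset T$ smooth.

For $H \supset T$, let $\widehat{H}$ be the smooth subgroup generated by $N_H$ and the $U_\alpha$ with $\alpha \in \Psi_H$. Its identity component is generated by $T$ and these root groups, since $N_H$ permutes them. By Corollary~\ref{cor:cell}, $\widehat{H}$ is the smallest smooth subgroup containing $H$, and $\Psi_{\widehat{H}}$ is the smallest quasi-closed set containing $\Psi_H$.

Set $\Phi_\pi = \{\alpha \mid d_\pi(\alpha)=1\}$. If $G$ is not special, then $\Phi_\pi=\Phi$. If $G$ is special, then $d_\pi$ is $1$ on short roots and $0$ on long roots, and $\alpha \mapsto \alpha'$ exchanges the two lengths; see \cite[\S 7.1]{CGP}. In all cases, Corollary~\ref{cor:cell} applied to $\pi^{-1}(\pi(T))$ shows that $H \supset \ker \pi$ iff $\Psi_H \supset \Phi_\pi$.

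\begin{prop}
\label{prop:hull}
If $G$ is not exotic, then $\Psi_{\widehat{H}} \cap \Phi_\pi = \Psi_H \cap \Phi_\pi$.
\end{prop}

\begin{proof}
If $G$ is ordinary, every Lie-closed set is quasi-closed, and there is nothing to prove. Assume that $G$ is special. Let $S$ be the set of short roots in $\Psi_H$, and set
\[
\Sigma = S \cup \{ \beta \text{ long} \mid (S+\beta) \cap \Phi \subset S \}.
\]
It suffices to show that $\Sigma$ contains $\Psi_H$ and is quasi-closed.

\textit{Step 1. We have $\Psi_H \subset \Sigma$.}
If $\beta$ is long and $\gamma \neq \pm\beta$, the $\beta$-string through $\gamma$ has at most two elements. So if $\beta+\gamma$ is a root, then $r(\beta,\gamma)=0$, and $\beta+\gamma=s_\beta(\gamma)$ has the same length as $\gamma$. The claim follows since $\Psi_H$ is Lie-closed.

\textit{Step 2. There is a quasi-closed set $\Sigma' \supset \Sigma$ with the same long roots as $\Sigma$.}
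Let $\fn=\ker(d\pi)$. This is a $G$-submodule of $\fg$ whose nonzero weights are the short roots. Let $L$ be the reduced stabilizer of the subspace
\[
M = \fn \cap \Lie(H) = (\fn \cap \ft) \oplus \bigoplus_{\gamma \in S} \fg_\gamma,
\]
and set $\Sigma'=\Psi_L$.

Let $\beta$ be long. Then $U_\beta$ fixes $\fn \cap \ft$, because $\fg_\beta \cap \fn=0$. For $\gamma$ short, $u_\beta(x)$ sends $X_\gamma$ to $X_\gamma \pm xX_{\gamma+\beta}$ if $\gamma+\beta \in \Phi$, and fixes $X_\gamma$ otherwise. Hence $\beta \in \Sigma'$ iff $\beta \in \Sigma$.

Now let $\alpha \in S$. By \eqref{eqn:Ad}, the group $U_\alpha$ maps $M \cap (\ft \oplus \fg_\alpha \oplus \fg_{-\alpha})$ into $M$. If $\gamma \in S \smallsetminus \{\pm\alpha\}$ and $\gamma+n\alpha$ is a short root with $n \geq 1$, then $n=-\langle \gamma,\alpha^\vee \rangle=1$. As $\fn$ has no long weights, it follows that $u_\alpha(x)$ sends $X_\gamma$ to $X_\gamma + x[X_\alpha,X_\gamma]$, which lies in $M$. Hence $\alpha \in \Sigma'$.

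\textit{Step 3. The set $\Sigma$ is quasi-closed.}
Let $\alpha,\beta \in \Sigma$ be non-proportional. If $p\alpha+\beta$ is a root, then it lies in $\Sigma'$. It is an end of an $\alpha$-string with $p+1$ elements, so it is long, and therefore lies in $\Sigma$.

Next, suppose that $[X_\alpha,X_\beta] \neq 0$. Then $\alpha+\beta \in \Sigma'$, and we are done if this root is long. If it is short, then $\alpha$ and $\beta$ are not both long, by Step~1. If exactly one of them is long, then $\alpha+\beta \in S$ by the definition of $\Sigma$. If both are short, then $\alpha+\beta \in S$ because $\Psi_H$ is Lie-closed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\eqref{it:standard}}

Set $L_m = \widehat{\pi_m(H)}$ and
\[
H' = \bigcap_{m \geq 0} \pi_m^{-1}(L_m) \supset H.
\]
Since $G$ is noetherian, finitely many terms of this intersection suffice.

For each root $\alpha$, the sequence $d_{\pi_m}(\alpha)$ starts at $0$, increases by $0$ or $1$ at each step, and is unbounded. If $n=\phi_H(\alpha)$ is finite, we can therefore choose $m$ with $d_{\pi_m}(\alpha)=n$ and $d_{\pi_{m+1}}(\alpha)=n+1$. The root $\alpha'$ of $G^{[m]}$ corresponding to $\alpha$ belongs to the set $\Phi_\pi$ of that group. It does not belong to $\Psi_{\pi_m(H)}$, by Lemma~\ref{lem:isogeny}. Proposition~\ref{prop:hull} gives $\phi_{L_m}(\alpha')=0$, and hence $\phi_{H'}(\alpha) \leq n$. Thus $\phi_{H'}=\phi_H$.

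For large $m$ the group $\pi_m(H)$ is smooth, so it equals $L_m$. Therefore $H'(\bk)=H(\bk)$, and $H'=H$ by Corollary~\ref{cor:cell}.

Finally, if $H$ does not contain $\ker \pi$, then neither does $\widehat{H}$, by Proposition~\ref{prop:hull}. So $H=\widehat{H}$ if $H$ is primitive. \qed

\section{The case of $\mathsf{G}_2$ in characteristic $2$}
\label{sec:G2}

\subsection{Roots}

In this section $G$ is exotic, so $\pi_m=F^m$. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be short roots with sum zero, and set $\varepsilon_4=0$. The twelve roots are the elements
\[
xy := \varepsilon_x-\varepsilon_y, \qquad x \neq y \in \{1,2,3,4\},
\]
and $xy$ is short iff $4 \in \{x,y\}$. We have $W=\mathfrak{S}_3 \times \{\pm 1\}$, where $\mathfrak{S}_3$ permutes the indices $1,2,3$ and $-1$ sends $xy$ to $yx$.

The pairs of roots whose sum is a root are of two kinds. For the pairs $\{xy,yz\}$ we have $r+1 \in \{1,3\}$, and for the pairs $\pm\{\varepsilon_i,\varepsilon_j\}$ we have $r+1=2$. Hence $\Psi$ is Lie-closed iff it is transitive, meaning that $xy,yz \in \Psi$ and $x \neq z$ imply $xz \in \Psi$.

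A long root preserves every subset. The short root $41$ preserves $\Psi$ iff $\Psi$ is stable under
\begin{equation}
\label{eqn:rules}
12 \mapsto 34, \qquad 13 \mapsto 24, \qquad 42 \mapsto 31, \qquad 43 \mapsto 21.
\end{equation}
The rules for the other short roots follow by applying $W$.

For a nonempty proper subset $S \subset \{1,2,3,4\}$, consider the transitive set
\[
\Psi(S) = \Phi \smallsetminus \{xy \mid x \in S,\ y \notin S\},
\]
and set $K(S)=K_{\Psi(S)}$. We omit braces in this notation. Note that $-\Psi(S)$ is the set attached to the complement of $S$. The set $\Psi(2) \cap \Psi(1,2,4)$ consists of the roots pairing nonnegatively with the coroot of $32$. It is thus the set of roots of a smooth parabolic subgroup, and is quasi-closed.

\subsection{Five subgroups}
\label{ss:five}

We define $E_i=K_\Psi$, where $\Psi$ is given in the table below. The last three columns list the roots on which the height function is $0$, $1$ and $\infty$; they follow from Lemma~\ref{lem:stabilizer} and \eqref{eqn:rules}.
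\begin{center}
\small
$\begin{array}{c|c|c|c|c}
 & \Psi & 0 & 1 & \infty \\ \hline
E_1 & \Psi(1,4) & 12,13,42,43 & 14 & 21,31,23,32,41,24,34 \\
E_2 & \Psi(1) & 12,13,14 & 42,43 & 21,31,23,32,41,24,34 \\
E_3 & \Psi(1,2,3) & 14,24,34 & 41,42,43 & \text{all long roots} \\
E_4 & \Psi(1) \cap \Psi(1,2,3) & 12,13,14,24,34 & 42,43 & 21,31,23,32,41 \\
E_5 & \Psi(1) \cap \Psi(2,3,4) & \pm 12, \pm 13, \pm 14 & \pm 24, \pm 34 & \pm 23
\end{array}$
\end{center}
The groups $E_1, \dots, E_4$ are connected, while $E_5$ has two components. The groups $E_1$ and $E_2$ have the same reduced part, which is a maximal parabolic subgroup, and $(E_3)_\red \cong \mathrm{SL}_3$. We have $E_4 \subset E_2$, and each $K(S)$ is conjugate to $E_1$, $E_2$ or $E_3$.

Given $H \supset T$, we call a short root \emph{deep} if its height is at least $2$. Deep roots preserve $\Psi_H$.

\begin{lem}
\label{lem:G2}
Let $H \supset T$ be a subgroup with $\Psi_H \subset \Psi(S)$. Then at least one of the following holds:
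\begin{enumerate}
\item[(a)] $H^\circ \subset K(S)$;
\item[(b)] $\Psi_{\widehat{H}} \subset \Psi(S)$;
\item[(c)] after applying an element of $W$, we have $S=\{1,2,3\}$, the only deep root is $41$, and $H^\circ \subset E_4$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Psi=\Psi_H$. If every deep root preserves $\Psi(S)$, then (a) holds by Lemma~\ref{lem:stabilizer} and Corollary~\ref{cor:cell}. So we may assume that $41$ is deep and does not preserve $\Psi(S)$.

By \eqref{eqn:rules}, the root $41$ preserves $\Psi(S)$ if $1 \in S$ and $\{2,3\} \not\subset S$. Also $4 \in S$ implies $1 \in S$, because $41 \in \Psi$. Up to exchanging $2$ and $3$, three cases remain.

\textit{The case $S=\{2\}$.} Here $21,24 \notin \Psi$, so $43,13 \notin \Psi$ by \eqref{eqn:rules}. Then $\Psi$ lies in the quasi-closed set $\Psi(2) \cap \Psi(1,2,4)$, and (b) holds.

\textit{The case $S=\{2,3\}$.} Here $21,24,31,34 \notin \Psi$, so $43,13,42,12 \notin \Psi$. Then $\Psi$ lies in the quasi-closed set $\{\pm 14,\pm 23\}$, and (b) holds.

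\textit{The case $S=\{1,2,3\}$.} Here $14,24,34 \notin \Psi$, so $12,13 \notin \Psi$. If $41$ is the only deep root, the table shows that (c) holds. Otherwise we may assume that $43$ is deep. By symmetry $31,32 \notin \Psi$, and then $42 \notin \Psi$ by \eqref{eqn:rules}. So $\Psi$ lies in $\{41,43,21,23\}$. This set is transitive and is preserved by $41$ and $43$. It is thus quasi-closed, and (b) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\eqref{it:exotic}}

\textit{Step 1. Connected subgroups.}
Let $H$ be connected, and let $xy \notin \Psi_H$. Set $S=\{x\} \cup \{z \mid xz \in \Psi_H\}$. By transitivity $\Psi_H \subset \Psi(S)$, and clearly $xy \notin \Psi(S)$. Lemma~\ref{lem:G2} thus provides a subgroup $L \supset H$ with $\phi_L(xy)=0$, which is smooth or conjugate to one of $E_1,\dots,E_4$.

For each root $\alpha$ of finite height $m$, apply this to $F^m(H)$ and $\alpha$, and take the preimage under $F^m$. The intersection of these preimages has the same height function as $H$. Intersecting further with $(F^n)^{-1}(F^n(H))$, where $n$ is so large that $F^n(H)$ is smooth, we obtain $H$.

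\textit{Step 2. A non-reduced primitive subgroup $H \supset T$ is conjugate to $E_1$, $E_2$, $E_3$ or $E_5$.}
Write $\Psi=\Psi_H \neq \Phi$. By maximality, $H=K_\Psi$ and $\widehat{H}=G$. In particular, $\Psi$ lies in no proper quasi-closed set.

Suppose first that $W_H \subset \mathfrak{S}_3$. Since $\Psi$ is transitive and $\Psi \neq \Phi$, one of the sets
\[
\{4\} \cup \{z \mid 4z \in \Psi\}, \qquad \{z \neq 4 \mid z4 \notin \Psi\}
\]
is nonempty and proper. Call it $S$. It is stable under $W_H$, and $\Psi \subset \Psi(S)$. Case (b) of Lemma~\ref{lem:G2} is excluded. In case (a) we get $H \subset K(S)$, so $H=K(S)$. In case (c) the group $W_H$ fixes the root $41$, and hence the index $1$. As $E_4 \subset E_2$, we get $H \subset E_2$, so $H=E_2$.

Suppose now that $W_H \not\subset \mathfrak{S}_3$. We claim that $-1 \in W_H$. If not, then $W_H$ contains $-\tau$ for a transposition $\tau$, which we may take to exchange $2$ and $3$. If both $23$ and $32$ were in $\Psi$, they would have infinite height in $K_\Psi$, giving $\tau \in W_H$ and $-1 \in W_H$. So we may assume that $32 \notin \Psi$. For $z \in \{1,4\}$ the element $-\tau$ exchanges $3z$ and $z2$, so by transitivity neither lies in $\Psi$. Thus $\Psi$ lies in the proper quasi-closed set $\Psi(3) \cap \Psi(1,3,4)$, a contradiction.

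Hence $\Psi=-\Psi$, and $\Psi$ defines an equivalence relation on $\{1,2,3,4\}$. If the class of $4$ had at most two elements, then $\Psi$ would lie in the set of long roots or in a conjugate of $\{\pm 14,\pm 23\}$. Both are quasi-closed. So this class has three elements, and $H$ is conjugate to $E_5$.

\textit{Step 3. These four subgroups are primitive.}
Each $\Psi(S)$ is a maximal proper transitive set. A subgroup $K \supset K(S)$ which does not contain $\ker F$ therefore has $\Psi_K=\Psi(S)$, so $K \subset K(S)$. If instead $K \supset E_5$, then $-1 \in W_K$, and $\Psi_K$ defines an equivalence relation. It follows that $\Psi_K$ is $\Psi_{E_5}$ or $\Phi$, and we conclude in the same way. The table shows that no two of the four are conjugate. \qed

\section{Complements}
\label{sec:complements}

\subsection{Proof of Theorem~\ref{thm:split}}

We may assume that $P \neq G$, and that $P$ contains $B=TU^+$. Then $P$ is connected. Let $m$ be maximal with $\ker \pi_m \subset P$. Since $G/P \cong G^{[m]}/\pi_m(P)$, we may assume that $P \not\supset \ker \pi$. We must show that $X=G/P$ is Frobenius split iff $P$ is smooth or conjugate to $E_1$ or $E_2$.

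\textit{Step 1. A weight.}
Set $Y=G/P_\red$, with base point $y$, and let $f : Y \to X$ be the projection. It is finite, flat and purely inseparable. The variety $Y$ is Frobenius split \cite{MR}, and some power of the Frobenius morphism of $X$ factors through $f$. Hence $X$ is Frobenius split iff $\cO_X \to f_*\cO_Y$ splits.

Let $\omega_f$ be the relative dualizing sheaf, so that
\[
H^0(Y,\omega_f)=\mathrm{Hom}(f_*\cO_Y,\cO_X).
\]
Let $\Gamma$ be the set of positive roots $\gamma$ for which $n_\gamma := \phi_P(-\gamma)$ is finite. The fiber $P/P_\red$ of $f$ identifies with the intersection of $P$ with the unipotent radical opposite to $P_\red$. By Proposition~\ref{prop:cell}, its coordinate ring is
\[
A = \bigotimes_{\gamma \in \Gamma} \bk[x_\gamma] / \bigl( x_\gamma^{p^{n_\gamma}} \bigr),
\]
where $x_\gamma$ has weight $\gamma$. The socle of $A$ is spanned by the top monomial, which is the only monomial of weight
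\[
\delta = \sum_{\gamma \in \Gamma} (p^{n_\gamma}-1)\gamma.
\]
The restriction of $\omega_f$ to the fiber is the $A$-module $A^*$, so $T$ acts on the fiber of $\omega_f$ at $y$ by $-\delta$. If $X$ is Frobenius split, then $\omega_f$ has a nonzero section, so $\delta$ is dominant. Note that $\delta=0$ iff $P$ is smooth.

\textit{Step 2. Necessity.}
Suppose that $\delta$ is dominant and nonzero. Since $\Phi$ is irreducible, every simple root occurs in $\delta$. But $\delta$ is a combination of roots of the Levi factor of the smooth parabolic subgroup $\widehat{P}$. Hence $\widehat{P}=G$, and $G$ is exotic by Proposition~\ref{prop:hull}.

We take as simple roots $a=24$ and $b=32$. Then $a+b=34$ and $2a+b=41$, and both $E_1$ and $E_2$ contain $B$. The group $P$ lies in $K_{\Psi_P}$, and hence in a maximal element of the finite family $\{K_\Psi \mid \Psi \neq \Phi \text{ Lie-closed}\}$. This element is primitive, contains $B$, and is non-reduced because $\widehat{P}=G$. By Theorem~\ref{thm:main} it is $W$-conjugate to $E_i$ for some $i \in \{1,2\}$. It then equals $E_i$, because $W_{E_i}$ is the stabilizer in $W$ of the parabolic subgroup $(E_i)_\red$.

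The roots of height $1$ are $-(2a+b)$ for $E_1$, and $-a,-(a+b)$ for $E_2$. As $P \subset E_i$, the weight $\delta$ is a sum of negatives of distinct roots from this list, plus a contribution from $b$. Its coefficient on $a$ is thus at most $2$. The only nonzero dominant weight with this property is $2a+b$. So every root of height $1$ for $E_i$ has height $1$ for $P$, and $\phi_P(-b) \in \{0,\infty\}$.

Now $\phi_P(a)=\infty$, and we have $-b=2a-(2a+b)=a-(a+b)$. Using \eqref{eqn:C1} if $i=1$ and \eqref{eqn:C0} if $i=2$, we get $\phi_P(-b) \geq 1$. Hence $\phi_P(-b)=\infty$, and $P=E_i$.

\textit{Step 3. Sufficiency.}
Only the case $P=E_i$ with $i \in \{1,2\}$ remains. Here $\delta=2a+b$. Let $V$ be the seven-dimensional Weyl module of highest weight $\delta$, with highest weight vector $v$. Its weights are $0$ and the short roots. The line bundle $\omega_f$ is the pullback of $\cO(1)$ along the map $Y \to \mathbb{P}(V)$ sending $y$ to $\bk v$. Each $\ell \in V^*$ thus gives a map $s_\ell : f_*\cO_Y \to \cO_X$. The function $s_\ell(1)$ is constant, and it suffices to find $\ell$ for which it is nonzero.

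The form of weight $-\delta$ in $V^*$ restricts to a generator of $A^*$. For weight reasons, this generator is, up to a scalar, the functional taking the coefficient of the top monomial. So, up to the same scalar, $s_\ell(1)$ is the coefficient of the top monomial in the function $u \mapsto \ell(uv)$ on the fiber. We are reduced to showing that
\[
X_{-(2a+b)}\,v \neq 0 \qquad \text{and} \qquad X_{-a}X_{-(a+b)}\,v \neq 0.
\]
(The two factors in the second expression commute.)

Since $v$ generates $V$ under $U^-$, there is a short root $\gamma$ such that $X_{-\gamma} : V_\gamma \to V_0$ is nonzero. By $W$-conjugacy this holds for all short roots, which gives the first claim. As $\langle \delta,(a+b)^\vee \rangle=1$, the vector $X_{-(a+b)}v$ spans $V_a$, which gives the second. \qed

\subsection{Subgroups normalized by $T$}

We return to an arbitrary connected reductive group $G$, and set $\mu_{p^\infty}=\mathbb{G}_{\mathrm{m}}$ by convention.

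\begin{prop}
The map $H \mapsto (\phi_{HT},H \cap T)$ is a bijection from the connected subgroups normalized by $T$ to the pairs $(\phi,D)$, where $\phi$ is admissible and $D \subset T$ is a connected subgroup such that
\begin{equation}
\label{eqn:coroots}
\alpha^\vee \bigl( \mu_{p^{\min(\phi(\alpha),\phi(-\alpha))}} \bigr) \subset D \qquad \text{for all $\alpha \in \Phi$.}
\end{equation}
\end{prop}

\begin{proof}
For $\phi$ admissible, set $V^\pm=H_\phi \cap U^\pm$. We use the identity
\begin{equation}
\label{eqn:SL2}
u_\alpha(x)u_{-\alpha}(y) = u_{-\alpha}(y/c)\, \alpha^\vee(c)\, u_\alpha(x/c),
\end{equation}
which holds whenever $c=1+xy$ is invertible.

Let $H$ be connected and normalized by $T$, and set $\phi=\phi_{HT}$ and $D=H \cap T$. The quotient $HT/H$ is diagonalizable, so $H$ contains the unipotent groups $V^\pm$. Hence $H \cap C=V^-DV^+$. It follows that $D$ is connected and that $(\phi,D)$ determines $H$. Condition \eqref{eqn:coroots} follows from \eqref{eqn:SL2}.

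For the converse we follow the argument used for concave functions in \cite[\S 6.4]{BrT}. Given $(\phi,D)$, consider the closed subscheme $\Omega_n=V^-_nD_nV^+_n$ of $G$, where the subscript $n$ denotes the $n$-th Frobenius kernel. We claim that $\Omega_n$ does not depend on $\Phi^+$.

Let $\alpha$ be a simple root. Let $Q^\pm$ be the intersection of $H_\phi$ with the unipotent subgroup whose roots are $\Phi^\pm \smallsetminus \{\pm\alpha\}$. The groups $Q_n^\pm$ are normalized by $T$ and by $U'_{\pm\alpha} := U_{\pm\alpha}[\min(n,\phi(\pm\alpha))]$. Applying Lemma~\ref{lem:factor} to cocharacters in the two chambers adjacent along the wall of $\alpha$, we see that the versions of $\Omega_n$ for $\Phi^+$ and for $s_\alpha\Phi^+$ are
\[
Q_n^- \, (U'_{-\alpha} D_n U'_\alpha) \, Q_n^+ \qquad \text{and} \qquad Q_n^- \, (U'_\alpha D_n U'_{-\alpha}) \, Q_n^+.
\]
These coincide by \eqref{eqn:coroots} and \eqref{eqn:SL2}, which proves the claim.

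Each root is negative for some positive system. So $\Omega_n$ is stable under left multiplication by each of its factors, and is a subgroup. Let $H$ be the smallest closed subscheme containing all the $\Omega_n$. This is a connected subgroup normalized by $T$. Since $V^\pm$ and $D$ are connected, their Frobenius kernels are schematically dense in them. Hence $H \cap C=V^-DV^+$, as required.
\end{proof}

\end{document}
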